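\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\QQ}_\ell}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Parity and descent for $K$-varieties}
\author{Claude}
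\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic $\QQ$-curve without complex multiplication has odd Galois representations, hence is modular, and it descends up to isogeny to a polyquadratic field. We determine what remains of these facts in higher dimension. We compute the parity of the symplectic representations attached to a strong $K$-variety, and show that even $\QQ$-varieties with endomorphism ring $\ZZ$ exist exactly in even dimension. We also prove that a simple strong $K$-variety of any Albert type descends to an abelian extension of $K$ of bounded exponent. As an application, a positive proportion of the rational points of $\mathcal M_2$ give abelian $\QQ$-surfaces that are not Siegel modular over any totally real field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a number field and let $A$ be a simple abelian variety over $\overline K$. One calls $A$ a $K$-variety if for each $\sigma\in\Gal_K$ there is an isogeny $\mu_\sigma:{}^\sigma A\to A$, and a strong $K$-variety if the $\mu_\sigma$ can be chosen to commute with all endomorphisms. Florit and Pacetti \cite{FP} attach to a strong $K$-variety irreducible representations $\rho_\lambda:\Gal_K\to\GL_n(\Ql)$. They use them to prove that abelian surfaces over $\QQ$ with potential quaternionic multiplication are Siegel modular.

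The model for this theory is that of $\QQ$-curves without complex multiplication, which rests on two theorems. Ribet \cite{R1} proved that their representations are odd, so that Serre's conjecture makes them modular. Elkies \cite{El} proved that they are isogenous to curves defined over a compositum of quadratic fields.

\vspace{3pt}
{\bf\noindent Question:} Which of these two theorems hold for $K$-varieties of higher dimension?
\vspace{3pt}

The first one fails, and we can say exactly when. Suppose that $A$ has Albert type I or II, so that $\rho_\lambda$ is symplectic, and let $\iota\in\Gal_K$ be a complex conjugation. The composite $\mu_\iota\circ{}^\iota\mu_\iota$ lies in the center of $\End^0(A)$. We prove that it is totally positive or totally negative, and that $\rho_\lambda$ is accordingly odd or even at $\iota$. The second case forces $4\mid n$ (Theorem~\ref{thm:parity}).

For varieties with endomorphism ring $\ZZ$ there is no further restriction. For every $K$, every set of real places of $K$ and every even $g$, we construct infinitely many $g$-dimensional $K$-varieties that are even precisely at those places (Theorem~\ref{thm:existence}). In particular $\Gal_\QQ$ has even geometric representations with Zariski dense image in $\GSp_{2g}$ for all even $g$. This is in contrast with Calegari's theorem \cite{Ca} for $\GL_2$.

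The closest earlier result is due to Mudigonda \cite{Mu}. He expresses the parity of a variety of type II in terms of the Galois action on its endomorphisms. Using the theorem of Moret-Bailly, he then finds an even representation with dense image in $\GSp_4$ over some totally real field. Our examples are explicit, and they exist over $\QQ$ and in every possible rank. The curves behind them are classical: they are arithmetic forms of the curves of Earle \cite{Ea} and Shimura \cite{Sh} that have real moduli but no real model.

The second theorem survives in a modified form. For a totally real center it was extended by Ribet \cite{R2}, Pyle \cite{Py} and Guitart \cite{Gui}. There a polarization shows that the obstruction to descent has order two, and this argument is not available in type IV. We use determinants on inertia groups instead. We find that $A$ always descends to an abelian extension of $K$ which, apart from a piece of bounded degree, has exponent dividing $n$ over its unramified part (Theorem~\ref{thm:descent}). For $n=1$ this is the familiar appearance of the Hilbert class field in complex multiplication.

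We give two applications. Let $C$ be a genus two curve with rational moduli and $\End(\Jac C)=\ZZ$. Combining our results with \cite{BCGP}, we show that $\Jac C$ becomes Siegel modular over some totally real field if and only if $C$ has a real model. This fails for a positive proportion of $\mathcal M_2(\QQ)$ (Theorem~\ref{thm:genus2}). We also obtain K3 surfaces over $\QQ$ of geometric Picard rank $17$ whose spin representations are even (Theorem~\ref{thm:K3}). It follows that the approach of \cite{Gu} to such surfaces needs an oddness hypothesis.

We do not prove any new case of automorphy. Even $K$-varieties are still expected to be automorphic, and what we show in dimension two is that holomorphic Siegel forms of weight two cannot account for them. Also, Theorem~\ref{thm:descent} bounds the exponent of a field of definition and not its degree. Bounding the degree is open already for $\QQ$-curves.

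Section~\ref{sec:cocycles} recalls the cocycle and the representations of a strong $K$-variety. Section~\ref{sec:parity} computes the parity, and Section~\ref{sec:even} constructs the even examples. Fields of definition are studied in Section~\ref{sec:descent}, and the applications occupy the last section.

\vspace{3pt}
\noindent{\bf Notation:}
\begin{itemize}
\item $A$ is a simple abelian variety over $\overline K$ of dimension $g$. Morphisms are taken in the isogeny category.
\item $D=\End^0(A)$ is the algebra of all endomorphisms over $\overline K$, $E$ is its center and $t$ is its Schur index. We put $n=2g/(t[E:\QQ])$.
\item $\chi_\ell$ is the cyclotomic character and $\lambda$ is an embedding $\overline E\hookrightarrow\Ql$.
\end{itemize}

\section{Cocycles and representations}\label{sec:cocycles}

The constructions in this section go back to Ribet \cite{R1}; see also \cite{Py,FP,FFG}.

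\begin{definition}
The variety $A$ is a \emph{strong $K$-variety} if there are isogenies $\mu_\sigma:{}^\sigma A\to A$, for $\sigma\in\Gal_K$, with $\mu_\sigma\circ{}^\sigma x=x\circ\mu_\sigma$ for all $x\in D$.
\end{definition}

An arbitrary simple $K$-variety is a strong $K'$-variety for a Galois extension $K'/K$ whose group embeds in $\operatorname{Aut}(E)$ \cite[\S3.2]{FP}. From now on $A$ is a strong $K$-variety.

Fix a model of $A$ and of its endomorphisms over a finite Galois extension of $K$. Choose $\mu_\sigma$ to depend only on the restriction of $\sigma$ to that extension, with $\mu_1=1$. The element
\[
c(\sigma,\tau)=\mu_\sigma\circ{}^\sigma\mu_\tau\circ\mu_{\sigma\tau}^{-1}
\]
commutes with $D$, so it lies in $E^\times$. This is a locally constant cocycle for the trivial action. Its class $\gamma\in H^2(\Gal_K,E^\times)$ does not depend on the choices.

\begin{definition}
A finite extension $L/K$ is a \emph{field of definition} of $A$ if $A$ is isogenous over $\overline K$ to an abelian variety $B/L$ all of whose endomorphisms are defined over $L$.
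\end{definition}

\begin{lemma}\label{lem:ribet}
The field $L$ is a field of definition of $A$ if and only if $\gamma$ restricts to zero on $\Gal_L$.
\end{lemma}
\begin{proof}
This is descent up to isogeny, see \cite[Theorem 8.2]{R1} and \cite{Py}. An isogeny $\kappa:B\to A$ gives the system $\kappa\circ{}^\sigma\kappa^{-1}$, whose cocycle is trivial. Conversely, rescale the $\mu_\sigma$ so that $c=1$ on $\Gal_L$. For a large enough Galois extension $L'/L$ they define an action of $\Gal(L'/L)$ on $\Res_{L'/L}A$ commuting with $D$. Take for $B$ the image of the averaging idempotent.
\end{proof}

For $\sigma\in\Gal_K$ let $r(\sigma)$ be the automorphism $P\mapsto\mu_\sigma({}^\sigma P)$ of $V_\ell A$. It commutes with $D$, and
\begin{equation}\label{eq:projective}
r(\sigma)r(\tau)=c(\sigma,\tau)\,r(\sigma\tau).
\end{equation}
The module $V_\ell A$ is free over $E\otimes\QQ_\ell$, so we can write
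\[
V_\ell A\otimes_{E\otimes\QQ_\ell,\lambda}\Ql=S_\lambda\otimes W_\lambda .
\]
Here $S_\lambda$ is the simple module of $D\otimes_{E,\lambda}\Ql\simeq M_t(\Ql)$, the space $W_\lambda$ has dimension $n$, and $r(\sigma)$ acts through $W_\lambda$.

By Tate's theorem $H^2(\Gal_K,\overline E^\times)=0$ \cite[\S6.5]{S1}. Hence there is a locally constant map $\beta:\Gal_K\to\overline E^\times$ with $c(\sigma,\tau)=\beta(\sigma)\beta(\tau)\beta(\sigma\tau)^{-1}$, and necessarily $\beta(1)=1$. Then
\[
\rho_\lambda(\sigma)=\lambda(\beta(\sigma))^{-1}\,r(\sigma)|_{W_\lambda}
\]
is a continuous representation of $\Gal_K$. It is well defined up to twist by a character of finite order, and it is the representation considered in \cite{FP}. On a small open subgroup it is given by the usual action on the Tate module. By Faltings' theorem \cite{Fa}, its restriction to every open subgroup is therefore irreducible.

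\section{Pairings and parity}\label{sec:parity}

In this section $E$ is totally real. Let $x\mapsto\bar x$ be the identity if $D=E$, and the standard conjugation if $D$ is a quaternion algebra. We need an explicit form of the invariant pairing of \cite{FP,FFG}.

Let $\phi_0:A\to A^\vee$ be a polarization, with Rosati involution $x\mapsto x'$. By Skolem--Noether there is $u\in D^\times$ with $\bar x=u^{-1}x'u$ for all $x$; we take $u=1$ if $D=E$. The map $\phi=\phi_0\circ u$ satisfies
\begin{equation}\label{eq:phi}
x^\vee\circ\phi=\phi\circ\bar x\qquad(x\in D),
\end{equation}
and this property determines it up to $E^\times$. The map $\mu_\sigma^\vee\circ\phi\circ\mu_\sigma$ has the same property on ${}^\sigma A$. So it equals ${}^\sigma(\phi\circ d(\sigma))$ for a locally constant function $d:\Gal_K\to E^\times$. Let $\langle\ ,\ \rangle$ be the Weil pairing on $V_\ell A$ defined by $\phi$. Then
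\begin{equation}\label{eq:weil}
\langle r(\sigma)P,r(\sigma)Q\rangle=\chi_\ell(\sigma)\,\langle P,d(\sigma)Q\rangle .
\end{equation}
Comparing with \eqref{eq:projective} gives
\begin{equation}\label{eq:square}
c(\sigma,\tau)^2=d(\sigma)d(\tau)d(\sigma\tau)^{-1}.
\end{equation}
Thus $\varepsilon=d/\beta^2$ is a character of finite order of $\Gal_K$.

\begin{lemma}\label{lem:pairing}
Suppose that $A$ has type {\rm I} or {\rm II}. Then $\rho_\lambda$ preserves a non-degenerate alternating form $\Psi_\lambda$ with similitude character $\nu_\lambda=\chi_\ell\cdot(\lambda\circ\varepsilon)$. Moreover, $\nu_\lambda$ is the only continuous character $\nu$ with $\rho_\lambda\simeq\rho_\lambda^\vee\otimes\nu$.
\end{lemma}
\begin{proof}
By \eqref{eq:phi}, the form induced by $\langle\ ,\ \rangle$ on $S_\lambda\otimes W_\lambda$ is a product $b\otimes\Psi_\lambda$, where $b$ has adjoint involution $x\mapsto\bar x$. The alternating form defined by $\phi_0$ is then $b_0\otimes\Psi_\lambda$, where $b_0=b(\cdot,u^{-1}\cdot)$ has the Rosati involution as its adjoint. In types I and II this involution is a transposition at the real places of $E$, so it is of orthogonal type. Hence $b_0$ is symmetric and $\Psi_\lambda$ is alternating. The formula for $\nu_\lambda$ follows from \eqref{eq:weil}.

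If $\rho_\lambda\simeq\rho_\lambda^\vee\otimes\nu$, there is an isomorphism from $\rho_\lambda$ to $\rho_\lambda\otimes\nu\nu_\lambda^{-1}$. Taking determinants shows that $\nu\nu_\lambda^{-1}$ has finite order. As $\rho_\lambda$ is irreducible on the kernel of this character, the isomorphism is a scalar, and $\nu=\nu_\lambda$.
\end{proof}

\begin{definition}
Let $A$ have type {\rm I} or {\rm II}, and let $\iota\in\Gal_K$ be a complex conjugation at a real place $v$. We call $A$ \emph{odd} at $v$ if $\nu_\lambda(\iota)=-1$, and \emph{even} at $v$ if $\nu_\lambda(\iota)=1$.
\end{definition}

Twisting $\rho_\lambda$ multiplies $\nu_\lambda$ by the square of a character, so it does not change the parity. Since $\nu_\lambda(\iota)=-\varepsilon(\iota)$, the parity does not depend on $\lambda$ either.

\begin{theorem}\label{thm:parity}
Let $A$ be a strong $K$-variety of type {\rm I} or {\rm II}, and let $\iota$ be a complex conjugation at $v$. Put $\gamma_v=\mu_\iota\circ{}^\iota\mu_\iota\in E^\times$. Then exactly one of the following holds:
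\begin{enumerate}
\item $\gamma_v$ is totally positive and $A$ is odd at $v$.
\item $\gamma_v$ is totally negative, $A$ is even at $v$, and $4\mid n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\gamma_v=c(\iota,\iota)=\beta(\iota)^2$, so
\begin{equation}\label{eq:sign}
d(\iota)/\gamma_v=\varepsilon(\iota)=-\nu_\lambda(\iota)\in\{\pm1\}.
\end{equation}
We show first that $d(\iota)$ is totally positive.

Embed $\overline K$ in $\CC$ so that $\iota$ is induced by complex conjugation. Let $H=H_1(A(\CC),\QQ)$ and let $J$ be the complex structure on $H\otimes\RR$. The antiholomorphic map $A(\CC)\to{}^\iota A(\CC)$, followed by $\mu_\iota$, induces an automorphism $\Phi$ of $H$ whose $\ell$-adic realization is $r(\iota)$. Hence $\Phi$ commutes with $D$, and
\[
\Phi J=-J\Phi,\qquad \Phi^2=\gamma_v,\qquad\langle \Phi x,\Phi y\rangle=-\langle x,d(\iota)y\rangle,
\]
where $\langle\ ,\ \rangle$ is now the rational pairing on $H$ defined by $\phi$.

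Let $\tau:E\to\RR$ be an embedding. Since $D\otimes_{E,\tau}\RR\simeq M_t(\RR)$, we have $H\otimes_{E,\tau}\RR=\RR^t\otimes W_\tau$ for a real vector space $W_\tau$ of dimension $n$. Both $J$ and $\Phi$ act through $W_\tau$. As in Lemma~\ref{lem:pairing}, the pairing $\langle\ ,\ \rangle$ is $b\otimes\Psi_\tau$, and the Riemann form of $\phi_0$ is $b_0\otimes\Psi_\tau$. Positivity of the Riemann form on pure tensors shows that the quadratic form $q(x)=\Psi_\tau(x,Jx)$ is definite. Now
\[
q(\Phi x)=\Psi_\tau(\Phi x,J\Phi x)=-\Psi_\tau(\Phi x,\Phi Jx)=\tau(d(\iota))\,q(x),
\]
so $\tau(d(\iota))>0$. By \eqref{eq:sign}, $\gamma_v$ is totally positive if $A$ is odd and totally negative if $A$ is even.

In the even case, $J$ and $\Phi/\sqrt{-\tau(\gamma_v)}$ anticommute and have square $-1$. They make $W_\tau$ a vector space over the Hamilton quaternions, so $4\mid n$.
\end{proof}

\begin{corollary}
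If $A$ has type {\rm I} or {\rm II} and $n\equiv2\pmod 4$, then $A$ is odd at every real place. This applies in particular when $\End(A)=\ZZ$ and $g$ is odd.
\end{corollary}

For $n=2$ this recovers Ribet's oddness theorem \cite[\S3]{R1}.

\section{Even $K$-varieties}\label{sec:even}

\subsection{A hyperelliptic family}
Let $g\geq2$ be even. Let $M/K$ be a quadratic extension with character $\eta$, and write a bar for its conjugation. Let $\mathcal F$ be the $K$-vector space of binary forms $f\in M[X,Y]$ of degree $2g+2$ such that
\begin{equation}\label{eq:family}
f(-Y,X)=\bar f(X,Y).
\end{equation}
These are the fixed points of the semilinear involution $f\mapsto\bar f(Y,-X)$. Hence $\mathcal F\otimes_KM$ is the space of all binary forms of degree $2g+2$ over $M$.

For a separable $f\in\mathcal F$, let $C_f$ be the curve $Z^2=f(X,Y)$ in the weighted plane $\PP(1,1,g+1)$, and let $A_f=\Jac C_f$.

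\begin{proposition}\label{prop:family}
Suppose that $A_f$ has geometric endomorphism ring $\ZZ$. Then $A_f$ is a strong $K$-variety, and $\rho_\lambda$ can be chosen to be a direct summand of $V_\ell(\Res_{M/K}A_f)\otimes\Ql$ with similitude character $\chi_\ell\eta$. In particular, $A_f$ is even exactly at the real places of $K$ that become complex in $M$.
\end{proposition}
\begin{proof}
By \eqref{eq:family}, the formula $m(X:Y:Z)=(-Y:X:Z)$ defines an isomorphism $m:\overline{C_f}\to C_f$. Its conjugate $\bar m$ is given by the same formula. Since $Z$ has odd weight,
\[
m\circ\bar m\,(X:Y:Z)=(-X:-Y:Z)=(X:Y:-Z).
\]
This is the hyperelliptic involution, so $\mu=m_*$ satisfies $\mu\circ\bar\mu=-1$.

Take $\mu_\sigma=1$ for $\sigma\in\Gal_M$ and $\mu_\sigma=\mu$ otherwise. Then $c(\sigma,\tau)=-1$ if neither $\sigma$ nor $\tau$ lies in $\Gal_M$, and $c(\sigma,\tau)=1$ in all other cases. So we may take $\beta=1$ on $\Gal_M$ and $\beta=\sqrt{-1}$ outside it. As $\mu$ preserves the principal polarizations, we have $d=1$ and $\varepsilon=\beta^{-2}=\eta$. Finally, $\rho_\lambda$ extends $V_\ell A_f\otimes\Ql$, so the induction of the latter to $\Gal_K$ is $\rho_\lambda\oplus(\rho_\lambda\otimes\eta)$.
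\end{proof}

\begin{theorem}\label{thm:existence}
Let $K$ be a number field, let $\Sigma$ be a set of real places of $K$, and let $g\geq2$ be even. There are infinitely many isogeny classes of $g$-dimensional strong $K$-varieties $A$ such that:
\begin{enumerate}
\item $\End(A)=\ZZ$;
\item the image of every $\rho_\lambda$ is Zariski dense in $\GSp_{2g}$;
\item $A$ is even at the places of $\Sigma$ and odd at the other real places.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a non-square $a\in K$ that is negative exactly at the places of $\Sigma$, and let $M=K(\sqrt a)$. By Proposition~\ref{prop:family}, it suffices to find infinitely many isogeny classes of $A_f$ satisfying (1) and (2).

Over $M$, our family is the family of all hyperelliptic Jacobians of dimension $g$. Its geometric monodromy has finite index in $\Sp_{2g}(\ZZ)$ \cite{AC}. Apply Hilbert irreducibility for $\ell$-adic Lie extensions \cite[\S10.6]{S2}. It shows that the image of $\Gal_M$ is open in $\GSp_{2g}(\ZZ_2)$ for all forms outside a thin subset of $\mathcal F\otimes_KM$. The intersection $\Omega$ of that subset with $\mathcal F$ is thin over $K$ \cite[\S9.4]{S2}.

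Let $f\in\mathcal F\smallsetminus\Omega$. Then $\End(A_f)=\ZZ$, and the Mumford--Tate conjecture holds for $A_f$ at $\ell=2$, with group $\GSp_{2g}$. If it holds at one prime then it holds at all of them \cite[Theorem 4.3]{LP}. This gives (2).

If $A_{f'}$ is geometrically isogenous to $A_f$, then a quadratic twist of $A_{f'}$ is isogenous to $A_f$ over $M$. By Faltings' finiteness theorem there are finitely many possibilities for that twist. Each has at most one principal polarization, so by Torelli's theorem there are finitely many possibilities for $C_{f'}$ over $\overline K$. Thus the forms giving one isogeny class lie in a proper closed subset of $\mathcal F$. Since $\mathcal F\smallsetminus\Omega$ is Zariski dense, infinitely many classes occur.
\end{proof}

\subsection{An example over $\QQ$}

\begin{proposition}\label{prop:example}
The Jacobian of the curve
\[
y^2=x^6+\frac{x^5}{3+2i}+\frac{x^4}{2+i}+\frac{x^2}{2-i}-\frac{x}{3-2i}+1
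\]
is an even $\QQ$-variety with endomorphism ring $\ZZ$.
\end{proposition}
\begin{proof}
The homogenized sextic satisfies \eqref{eq:family} with $M=\QQ(i)$. Let $G\subseteq S_6$ be its Galois group over $\QQ(i)$. By Zarhin's theorem \cite{Za}, the endomorphism ring is $\ZZ$ as soon as $G\supseteq A_6$.

At the prime $3+2i$ the Newton polygon has vertices $(0,0)$, $(5,-1)$ and $(6,0)$, so $G$ contains a $5$-cycle. At the prime $2+i$ the vertices are $(0,0)$, $(4,-1)$ and $(6,0)$. The ramification there is tame, so a generator of inertia has cycle type $(4,2)$. These two elements force $G$ to be transitive, and the $5$-cycle then makes it doubly transitive.

A doubly transitive group of degree six that does not contain $A_6$ is conjugate to a subgroup of $\PGL_2(\mathbb F_5)$. In that group every element of order four fixes two points. Hence $G\supseteq A_6$, and Proposition~\ref{prop:family} applies.
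\end{proof}

\section{Fields of definition}\label{sec:descent}

We now allow $A$ to have any Albert type. The following proposition replaces \eqref{eq:square}.

\begin{proposition}\label{prop:inertia}
The class $\gamma^n$ is trivial on the inertia group at every finite place of $K$, and on the decomposition group at every real place.
\end{proposition}
\begin{proof}
At a real place, the operators $\Phi$ and $J$ from the proof of Theorem~\ref{thm:parity} are defined for any Albert type. They act on the $n$-dimensional multiplicity space of $D$ in $H\otimes_{E}\CC$, and $\Phi$ exchanges the two eigenspaces of $J$. So $n$ is even, and it kills the cohomology of a group of order two.

Let $I\subset\Gal_K$ be the inertia group at a finite place of $\overline K$, and choose $\ell$ different from the residue characteristic. Take a finite Galois extension $L/K$ over which $A$ is semistable and over which its endomorphisms and all the $\mu_\sigma$ are defined. Let $T$ and $B$ be the toric and abelian parts of the geometric special fibre of $A$, and let $T'$ be the toric part for $A^\vee$. By \cite[Expos\'e IX]{SGA}, the space $V_\ell A$ has a functorial filtration with graded pieces
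\[
V_\ell T,\qquad V_\ell B,\qquad\Hom(V_\ell T',\QQ_\ell(1)).
\]

An element $\sigma\in I$ acts trivially on the residue field. It therefore identifies the special fibres of $A$ and ${}^\sigma A$, and those of their duals. So $\mu_\sigma$ induces self-isogenies of $T$, $B$ and $T'$, and $r(\sigma)$ acts on the graded pieces through them. The elements of $E$ also act through endomorphisms of $T$, $B$ and $T'$. Endomorphisms of tori and of abelian varieties have rational traces, so
\[
\Tr\bigl(x\,r(\sigma)^j\mid V_\ell A\bigr)\in\QQ\qquad(x\in E,\ j\geq1).
\]

Let $a_j\in E\otimes\QQ_\ell$ be the trace of $r(\sigma)^j$ over $E\otimes\QQ_\ell$. The last formula and the non-degeneracy of the trace form of $E/\QQ$ show that $a_j\in E$. The trace of $r(\sigma)^j$ on $W_\lambda$ is $\lambda(a_j/t)$. By Newton's identities, there is $N(\sigma)\in E^\times$ with
\[
\det(r(\sigma)\mid W_\lambda)=\lambda(N(\sigma)).
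\]
Taking determinants in \eqref{eq:projective} gives $c(\sigma,\tau)^n=N(\sigma)N(\tau)N(\sigma\tau)^{-1}$ for $\sigma,\tau\in I$.

It remains to see that $N$ is locally constant. If $\tau\in I\cap\Gal_L$, then $r(\tau)$ is unipotent and $c(\sigma,\tau)=1$. Hence $N(\sigma\tau)=N(\sigma)$.
\end{proof}

\begin{theorem}\label{thm:descent}
Let $A$ be a simple strong $K$-variety. Let $w$ be the number of roots of unity in $E$, and let $H_K$ be the Hilbert class field of $K$. There is a finite abelian extension $K_A/K$ with the following properties.
\begin{enumerate}
\item Every field of definition of $A$ contains $K_A$.
\item The group $\Gal(K_A/K_A\cap H_K)$ has exponent dividing $n$. If $E$ is totally real, then $\Gal(K_A/K)$ has exponent dividing $2$.
\item There is a cyclic extension $M/K$ of degree $w\varphi(w)$ such that $K_AM(\zeta_w)$ is a field of definition of $A$.
\end{enumerate}
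Moreover, if $8\nmid w$, a finite extension $L/K$ is a field of definition if and only if $\gamma$ is trivial on every decomposition group of $\Gal_L$.
\end{theorem}
\begin{proof}
The quotient $P$ of $E^\times$ by its torsion is a free abelian group, so $E^\times\simeq\ZZ/w\times P$. For every profinite group $G$ acting trivially we have $H^2(G,P)=\Hom(G,P\otimes\QQ/\ZZ)$. Thus $\gamma$ corresponds to a pair
\[
\gamma_0\in H^2(\Gal_K,\ZZ/w),\qquad\delta:\Gal_K\to P\otimes\QQ/\ZZ,
\]
compatibly with restriction to closed subgroups. Let $K_A$ be the fixed field of $\ker\delta$. Part (1) follows from Lemma~\ref{lem:ribet}.

By Proposition~\ref{prop:inertia}, the homomorphism $n\delta$ is unramified at all places, so it vanishes on $\Gal_{H_K}$. As $\delta(\Gal_{H_K})\simeq\Gal(K_A/K_A\cap H_K)$, this proves the first claim of (2). The second claim, which is the previously known case, follows from \eqref{eq:square}.

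For (3), let $K_1=K(\zeta_w)$. The restriction of $\gamma_0$ to $K_1$ is a Brauer class killed by $w$. Let $S$ be a finite set of places of $K$ that contains a finite place and all those below a place where this class ramifies. By the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT}, there is a cyclic extension $M/K$ of degree $w\varphi(w)$ with local degree $w\varphi(w)$ at the finite places of $S$ and local degree $2$ at its real places.

The local degrees of $K_1/K$ divide $\varphi(w)$. So the local degrees of $MK_1/K_1$ are divisible by $w$ at the finite places above $S$, and equal to $2$ at the real ones. Hence $\gamma_0$ vanishes over $MK_1$, and $\gamma$ vanishes over $K_AMK_1$.

Finally, suppose that $\gamma$ is locally trivial over $L$. Then $\delta$ vanishes on $\Gal_L$ by Chebotarev's theorem. By Poitou--Tate duality, the group of locally trivial classes in $H^2(\Gal_L,\ZZ/w)$ is dual to the group of locally trivial classes in $L^\times/L^{\times w}$. The latter is trivial when $8\nmid w$ \cite[Chapter X, Theorem 1]{AT}.
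\end{proof}

\begin{corollary}
Every simple strong $K$-variety has a field of definition that is abelian over $K$, of exponent bounded in terms of $g$ and the class number of $K$. In particular, every simple strong $\QQ$-variety is isogenous to a variety defined over a cyclotomic field.
\end{corollary}
\begin{proof}
Both $n$ and $\varphi(w)$ are at most $2g$. The last claim follows from the Kronecker--Weber theorem.
\end{proof}

\section{Applications}

\subsection{Abelian $\QQ$-surfaces that are not Siegel modular}

Let $A$ be a two-dimensional $\QQ$-variety with $\End(A)=\ZZ$, and let $F$ be a totally real field. We call $A$ \emph{Siegel modular over $F$} if there is a holomorphic Hilbert--Siegel eigenform over $F$, of genus $2$ and parallel weight $2$, whose spin Euler factors agree at almost all places with those of a finite order twist of $\rho_\lambda|_{\Gal_F}$. The level and the central character of the form are arbitrary.

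\begin{proposition}\label{prop:notmodular}
If $A$ is even, then it is not Siegel modular over any totally real field.
\end{proposition}
\begin{proof}
Suppose that a twist $\rho$ of $\rho_\lambda|_{\Gal_F}$ matches such a form. Let $\omega$ be the finite order part of its central character. At each real place, the element $-1\in\Sp_4(\RR)$ acts on a holomorphic vector of weight $2$ by $\det(-1_2)^2=1$. So $\omega$ is totally even.

At an unramified place $v$ with residue field of order $q_v$, the multiset of inverse roots of the spin Euler factor is stable under $\alpha\mapsto\omega(v)q_v/\alpha$. By the theorems of Chebotarev and Brauer--Nesbitt, $\rho\simeq\rho^\vee\otimes\omega\chi_\ell$. Lemma~\ref{lem:pairing}, applied over $F$, shows that $\omega\chi_\ell$ is the similitude character of $\rho$. This character is odd, a contradiction.
\end{proof}

Let $\mathcal M_2$ be the coarse moduli space of curves of genus two, which is a rational threefold over $\QQ$. We fix a birational map from $\mathcal M_2$ to $\PP^3$ over $\QQ$, and order the rational points of the open set where it is an isomorphism by their height. If a curve $C/\overline\QQ$ defines a point of $\mathcal M_2(\QQ)$, then $\Jac C$ is a $\QQ$-variety.

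\begin{theorem}\label{thm:genus2}
Let $C/\overline\QQ$ be a curve of genus two with rational moduli and $\End(\Jac C)=\ZZ$. The following are equivalent:
\begin{enumerate}
\item $\Jac C$ is Siegel modular over some totally real field.
\item $\Jac C$ is odd.
\item $C$ has a model over $\RR$.
\end{enumerate}
The points of $\mathcal M_2(\QQ)$ with endomorphism ring $\ZZ$ at which these conditions fail have positive lower density.
\end{theorem}
\begin{proof}
Let $U\subset\mathcal M_2$ be the smooth open set of curves with exactly two automorphisms. It contains the point defined by $C$. The quotients by the hyperelliptic involution form a smooth family of conics over $U$. By Mestre \cite{Me}, a point of $U(k)$ comes from a curve over a field $k$ of characteristic zero if and only if its conic has a $k$-point.

Proposition~\ref{prop:notmodular} shows that (1) implies (2). Choose an isomorphism $m:{}^\iota C\to C$ and take $\mu_\iota=m_*$. The automorphism $m\circ{}^\iota m$ is the identity or the hyperelliptic involution, and accordingly $\gamma_\infty=1$ or $\gamma_\infty=-1$. If (2) holds, Theorem~\ref{thm:parity} gives $m\circ{}^\iota m=1$, and Weil descent gives (3).

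Assume (3). The conic of $C$ is defined over $\QQ$ and has real points. Cutting it with a suitable rational line gives a point over a totally real field $F_0$ of degree at most two. So $C$ has a model over $F_0$. By \cite[Theorem 1.1.3 and \S9.2]{BCGP}, an abelian surface over a totally real field with geometric endomorphism ring $\ZZ$ corresponds, over some totally real extension, to a Hilbert--Siegel eigenform of parallel weight $2$. The Tate module of our model agrees with $\rho_\lambda$ on an open subgroup, where both are irreducible. It is therefore a finite order twist of $\rho_\lambda|_{\Gal_{F_0}}$, and (1) follows.

For the last claim, note that the points of $U(\RR)$ whose conic has no real point form an open set. It is non-empty by Proposition~\ref{prop:example}, so its rational points have positive lower density. Ordering the six branch points gives a geometrically irreducible $S_6$-cover of $U$. By Hilbert irreducibility its fibre is irreducible outside a thin set of rational points, and thin sets have density zero \cite[\S13.1]{S2}. For a point outside this thin set, the curve has a model over a field of degree at most two, and its sextic has Galois group containing $A_6$ over that field. Then $\End(\Jac C)=\ZZ$ by \cite{Za}.
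\end{proof}

\subsection{K3 surfaces of Picard rank $17$}

For a representation $\rho$ into $\GSp_4$ with similitude character $\nu$, let $\operatorname{std}(\rho)$ be the five-dimensional complement of the invariant line in $\wedge^2\rho\otimes\nu^{-1}$.

\begin{theorem}\label{thm:K3}
There are K3 surfaces $X/\QQ$ of geometric Picard rank $17$ such that complex conjugation has trace $-3$ on the transcendental part $T_\ell(X)$ of $H^2(X_{\overline\QQ},\QQ_\ell(1))$. For such $X$ and any totally real field $F$, no twist of $T_\ell(X)|_{\Gal_F}$ is isomorphic to $\operatorname{std}(\rho)$ with $\rho:\Gal_F\to\GSp_4(\Ql)$ odd at some real place.
\end{theorem}
\begin{proof}
Take $g=2$, $K=\QQ$ and $M=\QQ(i)$ in Section~\ref{sec:even}. Let $A=A_f$ have endomorphism ring $\ZZ$, for instance the surface of Proposition~\ref{prop:example}. Its Kummer surface has geometric Picard rank $17$. Since $\mu\circ\bar\mu=-1$ acts trivially on the Kummer surface, $\mu$ is a descent datum for it, and we obtain a model $X/\QQ$.

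The space $T_\ell(X)$ is the complement of the polarization class in $(\wedge^2V_\ell A)^\vee(1)$, on which $\sigma\in\Gal_\QQ$ acts through $r(\sigma)$ and $\chi_\ell(\sigma)$. The operator $r(\iota)=\Phi$ is rational and has square $-1$, so its eigenvalues are $i,i,-i,-i$. The eigenvalues of $\iota$ on $(\wedge^2V_\ell A)^\vee(1)$ are therefore $1,1,-1,-1,-1,-1$. The polarization class is fixed, so the trace on $T_\ell(X)$ is $-3$.

If $\rho$ is odd at $\iota$, the two eigenspaces of $\rho(\iota)$ are isotropic, so its eigenvalues are $1,1,-1,-1$. Then $\iota$ has trace $1$ on $\operatorname{std}(\rho)$, and trace $\pm1$ on any twist of it.
\end{proof}

\begin{remark}
Theorem 1.1 of \cite{Gu} asserts potential modularity for all K3 surfaces of geometric Picard rank at least $17$ over totally real fields. The method is to lift $T_\ell(X)$ to $\GSp_4$ and apply the lifting theorem of \cite{BCGP}, which requires a totally odd representation. By Theorem~\ref{thm:K3}, this cannot be done for the surfaces above. Their Hasse--Weil conjecture needs a different argument.
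\end{remark}

\begin{thebibliography}{BCGP}

\bibitem[AC]{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979).

\bibitem[AT]{AT} E. Artin and J. Tate, \emph{Class field theory}, Benjamin, 1968.

\bibitem[BCGP]{BCGP} G. Boxer, F. Calegari, T. Gee and V. Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. IH\'ES 134 (2021).

\bibitem[Ca]{Ca} F. Calegari, \emph{Even Galois representations and the Fontaine--Mazur conjecture. II}, J. Amer. Math. Soc. 25 (2012).

\bibitem[Ea]{Ea} C. Earle, \emph{On the moduli of closed Riemann surfaces with symmetries}, in Advances in the theory of Riemann surfaces, Ann. of Math. Studies 66, 1971.

\bibitem[El]{El} N. Elkies, \emph{On elliptic $K$-curves}, in Modular curves and abelian varieties, Progr. Math. 224, 2004.

\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

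\bibitem[FFG]{FFG} F. Fit\'e, E. Florit and X. Guitart, \emph{Abelian varieties genuinely of $\GL_n$-type}, arXiv:2412.21183.

\bibitem[FP]{FP} E. Florit and A. Pacetti, \emph{$K$-varieties and Galois representations}, arXiv preprint, December 2024.

\bibitem[Gu]{Gu} C. Gu, \emph{Potential automorphy of K3 surfaces with large Picard rank}, arXiv:2512.04732.

\bibitem[Gui]{Gui} X. Guitart, \emph{Arithmetic properties of abelian varieties under Galois conjugation}, Ph.D. thesis, Universitat Polit\`ecnica de Catalunya, 2010.

\bibitem[LP]{LP} M. Larsen and R. Pink, \emph{Abelian varieties, $\ell$-adic representations, and $\ell$-independence}, Math. Ann. 302 (1995).

\bibitem[Me]{Me} J.-F. Mestre, \emph{Construction de courbes de genre $2$ \`a partir de leurs modules}, in Effective methods in algebraic geometry, Progr. Math. 94, 1991.

\bibitem[Mu]{Mu} A. S. Mudigonda, \emph{Potential automorphy of some atypical abelian fourfolds}, arXiv:2612.06363.

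\bibitem[Py]{Py} E. Pyle, \emph{Abelian varieties over $\QQ$ with large endomorphism algebras and their simple components over $\overline\QQ$}, in Modular curves and abelian varieties, Progr. Math. 224, 2004.

\bibitem[R1]{R1} K. Ribet, \emph{Abelian varieties over $\QQ$ and modular forms}, in Modular curves and abelian varieties, Progr. Math. 224, 2004.

\bibitem[R2]{R2} K. Ribet, \emph{Fields of definition of abelian varieties with real multiplication}, in Arithmetic geometry, Contemp. Math. 174, 1994.

\bibitem[S1]{S1} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic number fields, Academic Press, 1977.

\bibitem[S2]{S2} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

\bibitem[SGA7]{SGA} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, 1972.

\bibitem[Sh]{Sh} G. Shimura, \emph{On the field of rationality for an abelian variety}, Nagoya Math. J. 45 (1972).

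\bibitem[Za]{Za} Yu. Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. 7 (2000).

\end{thebibliography}

\end{document}
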